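# Backward SDEs with constrained jumps and nonconvex quasi-variational inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharroubi, Ma, Pham and Zhang identified the minimal solution of a BSDE with constrained jumps with the unique viscosity solution of a quasi-variational inequality. They assumed convexity of the coefficients and the existence of a smooth strict supersolution. For bounded data we dispense with both assumptions. Add a constant $\delta$ to the cost, and let $\delta^*$ be the threshold for bounded solvability of the BSDE. For all but countably many $\delta<\delta^*$, the viscosity solution is unique up to semicontinuous envelopes. If the cost is uniformly pseudoconvex, the comparison principle holds for every $\delta<\delta^*$, with no convexity of the generator. Pseudoconvexity is also necessary within a natural class of costs. Comparison in turn implies that the penalization scheme converges in $L^2$, whereas the general theory gives $L^p$ for $p<2$. An example with smooth coefficients shows that $L^2$ convergence can fail at $\delta^*$.

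## 1. Introduction and summary

This paper concerns the quasi-variational inequality (QVI)

$$
\begin{cases}
\min\big[-\partial_tv-\mathcal Lv-f(\cdot,v,\sigma^\top D_xv),\ \inf_{e\in E}h(\mathcal H^ev-v+\delta,e)\big]=0,& t<T,\\[2pt]
\min\big[v-g,\ \inf_{e\in E}h(\mathcal H^ev-v+\delta,e)\big]=0,& t=T,
\end{cases}\tag{1.1}
$$

on $[0,T]\times\mathbb R^d$. Here $\mathcal Lv=\langle b,D_xv\rangle+\frac12\operatorname{tr}(\sigma\sigma^\top D_x^2v)$, the function $h$ is nonincreasing in its first argument, and

$$\mathcal H^ev(t,x)=v(t,x+\gamma(x,e))+c\big(x,v(t,x),\sigma^\top(x)D_xv(t,x),e\big).$$

We call $\delta\in\mathbb R$ the *level*. In impulse control, $h(u,e)=-u$ and $-\delta$ is an additional fee per intervention. Since $c$ depends on the gradient, (1.1) also contains equations with gradient constraints.

Kharroubi, Ma, Pham and Zhang [9] solve (1.1) through the minimal solution of a BSDE with constrained jumps. Their Theorem 3.1 constructs this solution by penalization, with convergence of the martingale integrands in $L^p$ for $p<2$. Their Theorem 4.3 proves uniqueness for (1.1) under two hypotheses. Hypothesis (H3) requires a smooth strict supersolution of superlinear growth. Hypothesis (H4) requires that $f$ and $c$ be convex in $(y,z)$, that $h$ be concave, and that $c$ be nonincreasing in $y$.

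We ask how much of this is needed. We keep the monotonicity of $c$, the usual continuity condition in $x$, and the condition that $h(\cdot,e)$ has at most one zero. For bounded data, let $\delta^*$ be the supremum of the levels at which the BSDE has a bounded solution.

1. **Arbitrary costs** (Theorem 3.1(i), (ii)). For every $\delta<\delta^*$, the BSDEs determine the smallest and the largest viscosity solution, which gives an exact criterion for comparison. Outside a countable set of levels, all bounded solutions have the same semicontinuous envelopes and agree almost everywhere. Neither (H3) nor any convexity is used.
2. **Pseudoconvex costs** (Theorem 3.1(iii)). If $c$ is uniformly pseudoconvex, comparison holds at every $\delta<\delta^*$, with no convexity of $f$ or concavity of $h$. Proposition 5.2 gives a converse.
3. **Linear growth** (Theorem 3.2). Under (H3), convexity of $c$ is needed only for large $|x|$, and pseudoconvexity suffices elsewhere. Convexity of $f$ is not needed at all if the strict supersolution grows at least like $|x|^{1+a}$ for some $a>0$.
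4. **The exponent $p=2$** (Theorems 4.1 and 4.2). The jump sizes always converge in $L^2$, and the Brownian integrands do so whenever comparison holds. Without a further assumption, the range $p<2$ is optimal.

The main tool is a change of variables. Given a supersolution $U$ and a strict one $\Lambda$, the classical method perturbs $U$ into a convex combination of the two; see [8, 9]. We use $U+m(t)\varphi(\Lambda-U)$ with $\varphi$ strictly concave. The second-order term produced by $\varphi$ compensates for the nonconvexity of $f$, and its concavity across a jump compensates for that of $c$. When this is applied to two solutions of the BSDE, no smoothness of $\Lambda$ is needed.

The closest earlier results are the following. Perninge [16, 17] obtains uniqueness with nonconvex generators for costs independent of $(y,z)$. He assumes impulses that do not increase $|x|$ outside a ball, and a fixed-cost or no-free-loop condition. Without jumps, Peng and Xu [15] identify the minimal solution with the smallest viscosity supersolution, and state uniqueness for constraints strictly monotone in $y$. Bouchard, Elie and Moreau [3] prove regularity under convex constraints on $Z$.

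The restriction $p<2$ goes back to Peng [14] and persists in [5, 10]. There $p=2$ is reached under additional continuity, such as that of the limiting increasing process; see also [9, Remark 4.3]. For (1.1), this process generally jumps at $T$.

Several ingredients are borrowed. Exponential changes of variable go back to Kruzhkov, and were used for BSDEs by Kobylanski [11]. Discarding countably many members of a monotone family is familiar from front propagation [2] and free boundary problems [6]. The level $\delta^*$ is analogous to the critical value of weak KAM theory [7]. Pseudoconvexity is due to Mangasarian [12], and we use a uniform variant of the derivative-free form in [13].

Section 2 gives the setting and recalls what we use from [9]. Section 3 proves the uniqueness theorems, and Section 4 treats $p=2$. Section 5 examines the hypotheses.

## 2. BSDEs with constrained jumps

### 2.1. General formulation

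Let $W$ be a $d$-dimensional Brownian motion and $\mu$ an independent Poisson random measure with intensity $\lambda(de)dt$, with their augmented filtration. The set $E\subset\mathbb R^q$ is compact, and $\lambda$ is finite with support $E$.

All coefficients are continuous. As in [9], $b$ and $\sigma$ are Lipschitz, and $\gamma$ is bounded and Lipschitz in $x$ uniformly in $e$. The functions $g,f,c$ have linear growth. The functions $f,c$ are uniformly Lipschitz in $(y,z)$, with constants $k_f,k_c$, and $h(\cdot,e)$ is nonincreasing and uniformly Lipschitz. We also assume throughout:

**(A1)** For each $R$ there is a modulus $\omega_R$ such that, for $|x|,|x'|,|y|\le R$,
$$|f(x,y,z)-f(x',y,z)|+|c(x,y,z,e)-c(x',y,z,e)|\le\omega_R\big(|x-x'|(1+|z|)\big).$$

**(A2)** $c$ is nonincreasing in $y$.

**(A3)** $h(\cdot,e)$ has at most one zero for each $e$.

**Remark 2.1.** Conditions (A2) and (A3) follow from (H3) and (H4) of [9]. Condition (A1) is not listed there. A condition of this kind is nevertheless used in Steps 3 and 5 of the proof of their Theorem 4.3, where $c$ and $f$ are compared at nearby points with unbounded gradients. It is automatic if $f$ and $c$ do not depend on $z$.

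Let $X$, started from $x$ at time $t$, solve
$$dX_s=b(X_s)ds+\sigma(X_s)dW_s+\int_E\gamma(X_{s-},e)\mu(ds,de).$$
We write $\mathcal S^2$ for the càdlàg adapted processes with square integrable supremum, and $\mathbf A^2$ for its nondecreasing elements starting at zero. The spaces $\mathbf L^p(W)$ and $\mathbf L^p(\tilde\mu)$ consist of the predictable maps in $L^p(d\mathbf P\,ds)$ and $L^p(d\mathbf P\,ds\,\lambda(de))$.

A solution at level $\delta$ is a quadruple $(Y,Z,J,K)\in\mathcal S^2\times\mathbf L^2(W)\times\mathbf L^2(\tilde\mu)\times\mathbf A^2$ such that

$$Y_s=g(X_T)+\int_s^Tf(X_r,Y_r,Z_r)dr+K_T-K_s-\int_s^T\langle Z_r,dW_r\rangle-\int_s^T\!\!\int_EJ_r(e)\mu(dr,de),\tag{2.1}$$

$$h\big(J_s(e)+c(X_{s-},Y_{s-},Z_s,e)+\delta,e\big)\ge0\qquad d\mathbf P\,ds\,\lambda(de)\text{-a.e.}\tag{2.2}$$

The jump component of [9] is $J+c+\delta$. The penalized solution $(Y^n,Z^n,J^n,K^n)$, $n\ge0$, solves (2.1) with
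$$dK^n_s=n\int_Eh^-\big(J^n_s(e)+c(X_{s-},Y^n_{s-},Z^n_s,e)+\delta,e\big)\lambda(de)\,ds.$$

The solvability assumption of [9], at level $\delta$, is:

**(H2′)** There is a function $\tilde v$ of linear growth such that, for every starting point, (2.1)–(2.2) has a solution with $Y_s=\tilde v(s,X_s)$.

Growth conditions are always uniform in time. A solution at one level is also a solution at every lower level.

### 2.2. Viscosity solutions

Let $\kappa(e)=\sup\{u:h(u,e)\ge0\}$. We assume $\kappa>-\infty$, since otherwise (1.1) has no supersolution. By (A3), $h(u,e)$ has the sign of $\kappa(e)-u$, so only the marks in $E_0=\{\kappa<\infty\}$ matter. For $e\in E_0$ set $\bar c=c-\kappa(e)$ and
$$G^e[t,x,q,w]=w(t,x+\gamma(x,e))-w(t,x)+\bar c\big(x,w(t,x),\sigma^\top(x)q,e\big).$$
The local part of (1.1) is
$$-\partial_tw-\mathcal Lw-f(\cdot,w,\sigma^\top D_xw)=0\quad\text{on }[0,T)\times\mathbb R^d.\tag{2.3}$$
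In this notation, the test-function definition of [9, Remark 4.1] reads as follows.

**Definition 2.1.** All functions below are locally bounded on $[0,T]\times\mathbb R^d$.

(i) An lsc function $U$ *satisfies the constraint at level $\delta$* at $(t,x)$ if $G^e[t,x,D_x\phi,U]+\delta\le0$ for all $e\in E_0$ and all $\phi\in C^{1,2}$ touching $U$ from below there. It is a *supersolution* if this holds everywhere, $U$ is a viscosity supersolution of (2.3), and $U(T,\cdot)\ge g$.

(ii) A usc function $V$ is a *subsolution* if the following holds. Whenever $\phi$ touches $V$ from above at $(t,x)$ and $G^e[t,x,D_x\phi,V]+\delta<0$ for all $e\in E_0$, the subsolution inequality for (2.3) holds if $t<T$, and $V(T,x)\le g(x)$ if $t=T$.

(iii) A function $w$ is a *solution* if its envelopes $w^*$ and $w_*$ are a subsolution and a supersolution. *Comparison holds* in a class of functions if $V\le U$ on $[0,T]\times\mathbb R^d$ for all subsolutions $V$ and supersolutions $U$ in that class.

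**Remark 2.2.** We use three standard facts [1, 4]. First, by semicontinuity the inequalities for $t<T$ extend to limiting jets. Second, those at $T$ remain valid for functions of $x$ alone that touch $V(T,\cdot)$ or $U(T,\cdot)$. Third, subsolutions and supersolutions are stable under half-relaxed limits, also along convergent levels. At $T$, the last two facts follow by adding $\pm k(T-t)$ to the test function, since for large $k$ the inequality for (2.3) cannot hold at nearby points.

The next statement collects Lemma 3.3, Remark 3.2, Theorem 3.1, estimates (3.18)–(3.20), Propositions 4.1–4.2 and Theorems 4.1–4.2 of [9]. None of them uses (H3) or (H4).

**Theorem 2.1** ([9]). *Assume (H2′) at level $\delta$.*

(i) *There is a solution $(Y,Z,J,K)$ with $K$ predictable whose component $Y$ is minimal among all solutions, and $Y^n\uparrow Y$. The penalized quadruples are bounded in the above spaces, uniformly in $n$ and locally uniformly in the starting point. For $p<2$, $(Z^n,J^n)\to(Z,J)$ in $\mathbf L^p(W)\times\mathbf L^p(\tilde\mu)$. For $T'\le T$,*
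$$\limsup_n\mathbf E\int_t^{T'}|Z^n_s-Z_s|^2ds\le\mathbf E\sum_{s\le T'}|\Delta K_s|^2.\tag{2.4}$$

(ii) *We have $Y^n_s=v^\delta_n(s,X_s)$ and, for $s<T$, $Y_s=v^\delta(s,X_s)$, with functions of linear growth. Each $v_n=v_n^\delta$ is a continuous viscosity solution of*
$$-\partial_tv_n-\mathcal Lv_n-f(\cdot,v_n,\sigma^\top D_xv_n)=n\int_Eh^-(\mathcal H^ev_n-v_n+\delta,e)\lambda(de),\qquad v_n(T,\cdot)=g.$$
*The function $v^\delta$, extended to $t=T$ by its lower limit, is an lsc solution of (1.1).*

We always use this extension of $v^\delta$.

**Remark 2.3.** A predictable $K$ does not jump at the atoms $(s,e)$ of $\mu$, so $Y_s=Y_{s-}+J_s(e)$ there. A predictable set not charged by $\mu$ is null for its compensator. Hence bounds on $Y$, and inequalities between two such processes, pass to $Y_-+J$ almost everywhere for $d\mathbf P\,ds\,\lambda(de)$.

### 2.3. Pseudoconvex costs

Write $\xi=(y,z)$ and $\xi'=(y',z')$.

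**Definition 2.2.** The cost is *uniformly pseudoconvex on* $D\subset\mathbb R^d$ if for all $R,\varepsilon>0$ there is $\eta\in(0,1]$ such that
$$c(x,\xi+\theta(\xi'-\xi),e)-c(x,\xi,e)\le\theta\Big[\frac1\eta\big(c(x,\xi',e)-c(x,\xi,e)+\varepsilon\big)^+-\eta\Big]\tag{2.5}$$
whenever $0\le\theta\le\eta$, $x\in D$, $e\in E_0$, and $|y|$, $|y'|$, $\bar c(x,\xi,e)$, $\bar c(x,\xi',e)$ are at most $R$.

Thus $c$ decreases at a definite rate towards any point where it is smaller by $\varepsilon$, and increases at a controlled rate towards other points. Convex costs satisfy (2.5) with $\eta=\varepsilon\wedge1$. Proposition 5.1 gives nonconvex examples.

## 3. Uniqueness for the quasi-variational inequality

### 3.1. Comparison between different levels

Set $\ell=k_f+1$.

**Lemma 3.1.** *Let $V$ be a subsolution at level $\delta$. Let $w$ be a locally bounded lsc supersolution of (2.3) with $w(T,\cdot)\ge g$. Assume that $V-w\to-\infty$ as $|x|\to\infty$, and that on each bounded set $w$ satisfies the constraint at some level larger than $\delta$. Then $V\le w$.*

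*Proof.* Otherwise $e^{\ell t}(V-w)$ attains a maximum $M>0$ at some $(t_0,x_0)$. The function $\hat w=w+Me^{-\ell t}$ dominates $V$, with equality at $(t_0,x_0)$, and $\hat w(T,\cdot)>g$. It is a supersolution of (2.3) with right-hand side $Me^{-\ell T}$. By (A2), it satisfies the constraint near $(t_0,x_0)$ at a level $\delta+\varepsilon$ with $\varepsilon>0$.

Suppose $t_0<T$. On a compact neighborhood of $(t_0,x_0,t_0,x_0)$, maximize
$$V(t,x)-\hat w(t',x')-\tfrac k2\big(|x-x'|^2+|t-t'|^2\big)-|x-x_0|^4-|t-t_0|^2.$$
The maximizers $(t_k,x_k,t_k',x_k')$ converge to $(t_0,x_0,t_0,x_0)$, and $k|x_k-x_k'|^2\to0$. Both $V(t_k,x_k)$ and $\hat w(t_k',x_k')$ tend to $V(t_0,x_0)$.

Theorem 3.2 of [4] gives a limiting superjet $(p_k,q_k,M_k)$ of $V$ and a limiting subjet $(p_k',q_k',M_k')$ of $\hat w$ at these points. They satisfy $q_k'=k(x_k-x_k')$, $p_k-p_k'\to0$, $q_k-q_k'\to0$ and
$$\limsup_k\operatorname{tr}\big(\sigma\sigma^\top(x_k)M_k-\sigma\sigma^\top(x_k')M_k'\big)\le0.$$
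For $z_k=\sigma^\top(x_k)q_k$ and $z_k'=\sigma^\top(x_k')q_k'$, we have $z_k-z_k'\to0$ and $|x_k-x_k'|(1+|z_k|)\to0$. By (A1), the differences between the values of $f$, and of $c$, at the two jets tend to zero, uniformly in $e$. The difference of the drift terms also tends to zero.

The left-hand side of (2.3) at the jet of $V$ is therefore positive for large $k$. Hence there is $e_k\in E_0$ with
$$G^{e_k}[t_k,x_k,q_k,V]+\delta\ge0,\qquad G^{e_k}[t_k',x_k',q_k',\hat w]+\delta+\varepsilon\le0.\tag{3.1}$$
Subtracting gives
$$V(t_k,x_k+\gamma(x_k,e_k))-\hat w(t_k',x_k'+\gamma(x_k',e_k))\ge\varepsilon-o(1).$$
Along a subsequence $e_k\to e\in E$. Semicontinuity yields $(V-\hat w)(t_0,x_0+\gamma(x_0,e))\ge\varepsilon$, a contradiction.

If $t_0=T$, we double only the space variable, with $t=t'=T$. Then $V(T,x_k)>g(x_k)$ for large $k$, so (3.1) holds by Remark 2.2, and the same contradiction follows. ∎

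**Lemma 3.2.** *A bounded subsolution $V$ at level $\delta$ lies below every bounded supersolution $U$ at a level $\delta'>\delta$.*

*Proof.* Let $\psi=A+\log(1+|x|^2)$. The functions $\mathcal L\psi$, $\sigma^\top D\psi$ and $\psi(x+\gamma(x,e))-\psi(x)$ are bounded. Choose $A>0$ so that $\psi\ge\mathcal L\psi+k_f|\sigma^\top D\psi|$. Then $w=U+\varepsilon e^{-\ell t}\psi$ is a supersolution of (2.3). By (A2), it satisfies the constraint at level $\delta'-C\varepsilon$. Apply Lemma 3.1 and let $\varepsilon\to0$. ∎

### 3.2. A concave change of variables

Let $\varphi\in C^2([0,\infty))$ satisfy $\varphi(0)=0$, $0<\varphi'\le1$ and $\varphi''<0$, and let $m\in(0,1)$. Fix $x$ and $e$, and omit them from the notation. Consider triples $(y,z,j)$ and $(y',z',j')$ such that $s=y'-y>0$ and $s_1=s+j'-j>0$. Define
$$\theta=m\varphi'(s),\quad \hat y=y+m\varphi(s),\quad\hat z=z+\theta(z'-z),\quad\hat\jmath=j+m\big(\varphi(s_1)-\varphi(s)\big).\tag{3.2}$$
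Concavity gives $\theta s\le m\varphi(s)$.

**Lemma 3.3.** (i) *We have*
$$(1-\theta)f(y,z)+\theta f(y',z')+\frac m2|\varphi''(s)||z'-z|^2\ge f(\hat y,\hat z)-2mk_f\varphi(s)-2mk_f^2\frac{\varphi'(s)^2}{|\varphi''(s)|}.$$
*The last term may be omitted if $f$ is convex in $z$.*

(ii) *Let $e\in E_0$, and suppose that $j+\bar c(\xi)+\delta\le0$ and $j'+\bar c(\xi')+\delta+\varepsilon\le0$. If $c$ is convex in $\xi$, then*
$$\hat\jmath+\bar c(\hat y,\hat z)+\delta\le-\theta\varepsilon.$$
*Suppose instead that $m\le\eta$, that (2.5) holds for $\xi,\xi'$, and that $\varphi''=-\beta\varphi'$ on $[0,s\vee s_1]$ with $\beta=3\eta^{-3}$. Then*
$$\hat\jmath+\bar c(\hat y,\hat z)+\delta\le-\theta\eta/2.$$

*Proof.* (i) Put $\zeta=|z'-z|$. The Lipschitz condition gives
$$f(\hat y,\hat z)\le f(y,z)+k_f\big(m\varphi(s)+\theta\zeta\big),\qquad f(y',z')\ge f(y,z)-k_f(s+\zeta).$$
It remains to minimize $\frac m2|\varphi''(s)|\zeta^2-2k_f\theta\zeta$ over $\zeta$. If $f$ is convex in $z$, use instead $f(y,\hat z)\le(1-\theta)f(y,z)+\theta f(y,z')$ and the Lipschitz condition in $y$.

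(ii) Since $\hat y\ge y+\theta s$, (A2) gives $\bar c(\hat y,\hat z)\le\bar c(\xi+\theta(\xi'-\xi))$. In the convex case, the claim then follows from $\hat\jmath\le(1-\theta)j+\theta j'$.

In the second case, set $\Delta=j'-j$ and $r=-(j+\bar c(\xi)+\delta)\ge0$. The hypotheses give
$$\big(c(\xi')-c(\xi)+\varepsilon\big)^+\le\Delta^-+r.$$
Moreover,
$$\hat\jmath-j=\theta\,\frac{1-e^{-\beta\Delta}}\beta\le\theta\Big(\frac1\beta-\frac\beta2(\Delta^-)^2\Big).$$
Using (2.5) and $\theta\le\eta\le1$, we obtain
$$
\begin{aligned}
\hat\jmath+\bar c(\hat y,\hat z)+\delta&\le-r+\frac\theta\eta r+\theta\Big(\frac1\beta-\frac\beta2(\Delta^-)^2+\frac{\Delta^-}\eta-\eta\Big)\\
&\le\theta\Big(\frac1\beta+\frac1{2\beta\eta^2}-\eta\Big)\le-\frac{\theta\eta}2.\qquad∎
\end{aligned}
$$

### 3.3. The case of bounded data

Assume that $g$ and $f(\cdot,0,0)$ are bounded, and set
$$\delta^*=\sup\{\delta:\text{(H2′) holds at level }\delta\text{ with a bounded }\tilde v\}\in[-\infty,\infty].$$
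The function $v_0=v_0^\delta$ solves (2.3), so it is bounded and independent of $\delta$. Thus $v^\delta$ is bounded for $\delta<\delta^*$. By minimality, it is nondecreasing in $\delta$. Define
$$v^{\delta-}=\sup_{\delta'<\delta}v^{\delta'},\qquad v^{\delta+}=\inf_{\delta<\delta'<\delta^*}v^{\delta'}.$$

**Theorem 3.1.** *Let $g$ and $f(\cdot,0,0)$ be bounded.*

(i) *For every $\delta<\delta^*$, the functions $v^{\delta-}$ and $v^{\delta+}$ solve (1.1), and $v^{\delta-}=v^\delta$ for $t<T$. Every bounded supersolution dominates $v^{\delta-}$, and every bounded subsolution is dominated by $v^{\delta+}$. Comparison holds among bounded functions if and only if $v^{\delta-}=v^{\delta+}$.*

(ii) *For all but countably many $\delta<\delta^*$, every bounded solution $w$ satisfies $w_*=v^\delta$, $w^*=(v^\delta)^*$, and $w=v^\delta$ almost everywhere.*

(iii) *Let $c$ be uniformly pseudoconvex on $\mathbb R^d$. Then $\delta\mapsto v^\delta$ is locally Lipschitz on $(-\infty,\delta^*)$ for the supremum norm. For every $\delta<\delta^*$, comparison holds among bounded functions, and $v^\delta$ is continuous and is the only bounded solution of (1.1).*

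*Proof.* (i) Lemma 3.2 gives the two bounds. It also gives $(v^{\delta'})^*\le v^{\delta''}$ for $\delta'<\delta''<\delta^*$. Hence $v^{\delta+}$ is the decreasing limit of the usc functions $(v^{\delta'})^*$, while $v^{\delta-}$ is an increasing limit of lsc functions.

The half-relaxed limits of $v^{\delta'}$ as $\delta'\downarrow\delta$, or as $\delta'\uparrow\delta$, are therefore the envelopes of $v^{\delta+}$, or of $v^{\delta-}$. By stability both functions are solutions, and the criterion follows.

For fixed $n$, the usual stability estimate for Lipschitz BSDEs shows that $v_n^\delta(t,x)$ is continuous in $\delta$. For $t<T$, the function $\delta\mapsto v^\delta(t,x)=\sup_nv^\delta_n(t,x)$ is thus lsc and nondecreasing, hence left-continuous.

(ii) Let $B$ range over a countable base of open sets of $[0,T]\times\mathbb R^d$. The quantities
$$\inf_Bv^\delta,\qquad\sup_Bv^\delta,\qquad\iint v^\delta(t,x)e^{-|x|}\,dt\,dx$$
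are nondecreasing in $\delta$. Outside a countable set of levels, they are all continuous at $\delta$.

At such a level, a bounded solution $w$ satisfies $v^{\delta'}\le w\le v^{\delta''}$ whenever $\delta'<\delta<\delta''<\delta^*$. It therefore has the same infimum and supremum as $v^\delta$ on every $B$, and so the same envelopes. Continuity of the integral gives $v^{\delta-}=v^{\delta+}$ almost everywhere.

(iii) *Step 1: choice of the constants.* Fix $\delta_0<\delta_1<\delta'<\delta^*$, put $\varepsilon=\delta'-\delta_1$, and let $R_1$ bound $|v_0|$ and $|v^{\delta'}|$. Take $\eta$ from Definition 2.2 with $R=2R_1+1+|\delta_0|$. For $0<m_0<\eta$, set
$$\beta=3\eta^{-3},\qquad\varphi(r)=\frac{1-e^{-\beta r}}\beta,\qquad A=3k_f+2k_f^2,\qquad m(t)=m_0e^{-At}.$$

Fix a starting point and $\delta\in[\delta_0,\delta_1]$. Let $(Y,Z,J,K)$ and $(Y',Z',J',K')$ be the minimal solutions at levels $\delta$ and $\delta'$. The process $S=Y'+1-Y$ takes values in $[1,2R_1+1]$. By Remark 2.3, almost everywhere $|J|,|J'|\le2R_1$ and $S_-+J'-J\ge1$.

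Apply (3.2) to $(Y_-,Z,J)$ and $(Y'_-+1,Z',J')$. This defines predictable processes $\theta,\hat Z,\hat J$. We also put $\hat Y=Y+m\varphi(S)$.

*Step 2: the constraint.* By (2.2) and (A2), the two triples satisfy the inequalities in Lemma 3.3(ii). In particular, both values of $\bar c$ are at most $R$, so (2.5) applies. The lemma shows that $(\hat Y,\hat Z,\hat J)$ satisfies (2.2) at level $\delta+c_*m_0$, where
$$c_*=\tfrac\eta2\,e^{-AT-\beta(2R_1+1)}.$$

*Step 3: the equation.* The map $(y,y')\mapsto y+m\varphi(y'+1-y)$ is nondecreasing in both variables on $\{y'\ge y\}$. Hence $K$ and $K'$, including their jumps, contribute a nonincreasing process $-\Gamma$ in Itô's formula for $\hat Y$. Thus
$$d\hat Y_t=-F_t\,dt-d\Gamma_t+\langle\hat Z_t,dW_t\rangle+\int_E\hat J_t(e)\mu(dt,de),$$
where
$$F=Am\varphi(S)+(1-\theta)f(X,Y,Z)+\theta f(X,Y',Z')+\tfrac m2|\varphi''(S)||Z'-Z|^2.$$
Replacing $Y'$ by $Y'+1$ in $f$ changes $F$ by at most $k_f\theta\le k_fm\varphi(S)$. Also $(\varphi')^2/|\varphi''|\le\varphi$ on $[1,\infty)$, since $\beta\ge3$. Lemma 3.3(i) and the choice of $A$ give $F\ge f(X,\hat Y,\hat Z)$.

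Set $d\hat K=(F-f(X,\hat Y,\hat Z))dt+d\Gamma$. Add to $\hat K$ a jump $m(T)\varphi(1)$ at $T$, which resets $\hat Y_T$ to $g(X_T)$. Then (2.1) holds. The process $\hat Y$ is bounded and $\hat Z,\hat J$ are square integrable, so the equation itself shows that $\hat K\in\mathbf A^2$.

*Step 4: conclusion.* For small $m_0$, minimality gives
$$0\le v^{\delta+c_*m_0}-v^\delta\le m_0/\beta$$
for $t<T$, and then at $T$ by taking lower limits. The constants do not depend on $(t,x)$ or on $\delta\in[\delta_0,\delta_1]$. This is the Lipschitz bound. It implies $v^{\delta-}=v^{\delta+}$, and the other claims follow from (i). ∎

### 3.4. The case of linear growth

Take $\delta=0$. We use the following part of the hypothesis of [9].

**(H3)** There are $\rho>0$ and a nonnegative $\Lambda\in C^2(\mathbb R^d)$ such that $\Lambda(x)/(1+|x|)\to\infty$ as $|x|\to\infty$, and
$$\mathcal L\Lambda+f(\cdot,\Lambda,\sigma^\top D\Lambda)\le\rho\Lambda,\qquad h(\mathcal H^e\Lambda-\Lambda,e)>0\quad\text{for all }e\in E.$$

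**Theorem 3.2.** *Assume (H3). Suppose that, for some $R_0$, the cost is uniformly pseudoconvex on $\{|x|\le R_0\}$ and convex in $(y,z)$ for $|x|>R_0$. Suppose also that one of the following holds:*

(a) *$\Lambda(x)\ge|x|^{1+a}$ for some $a>0$ and all large $|x|$;*

(b) *$f(x,y,\cdot)$ is convex for $|x|>R_0$.*

*Then comparison holds among functions of linear growth. Under (H2′), $v^0$ is continuous and is the only solution of linear growth.*

Hypothesis (H4) of [9] implies (b) and the assumptions on $c$.

*Proof.* Let $V$ be a subsolution and $U$ a supersolution, both of linear growth. Add a constant to $\Lambda$ so that $S=\Lambda-U\ge\max(1,\Lambda/2)$. By (A2), this preserves (H3), possibly with a larger $\rho$.

Since $h$ is continuous, and Lipschitz in $u$, the function $\Lambda$ satisfies the constraint at a positive level on each bounded set. Let $\varepsilon$ be such a level for $\{|x|\le R_0\}$. On this ball, the constraints bound $\bar c$ from above at the jets of $U$ and $\Lambda$. Definition 2.2 therefore provides a single $\eta$ for all these jets. Put $\beta=3\eta^{-3}$, and let $S_1$ bound $S$ on $\{|x|\le R_0+\sup|\gamma|\}$.

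Define $\varphi$ by $\varphi(0)=0$, $\varphi'(0)=1$ and $\varphi''=-\chi\varphi'$. Here $\chi$ is continuous, positive and equal to $\beta$ on $[0,S_1]$.

- In case (a), take $\chi(r)=(1-\alpha)/r$ for large $r$, with $(1+a)^{-1}<\alpha<1$. Then $\varphi(r)$ is of order $r^\alpha$, and $(\varphi')^2/|\varphi''|\le C\varphi$ on $[1,\infty)$.
- In case (b), take $\chi(r)=r^{-2}$ for large $r$. Then $\varphi(r)$ is of order $r$, and the same inequality holds on $[1,S_1]$.

Let $m(t)=m_0e^{-At}$, with $0<m_0<\eta$ and $A=2\rho+2k_f+2Ck_f^2$, and set $w=U+m\varphi(S)$. In both cases $V-w\to-\infty$ as $|x|\to\infty$. The map $u\mapsto u+m\varphi(\Lambda-u)$ has positive derivative, so $w$ is lsc.

Let $\phi$ touch $w$ from below. The relation $\phi=\psi+m\varphi(\Lambda-\psi)$ defines locally a $C^{1,2}$ function $\psi$ touching $U$ from below. Apply (3.2) at the contact point with $\xi=(U,\sigma^\top D_x\psi)$ and $\xi'=(\Lambda,\sigma^\top D\Lambda)$, where $j,j'$ are the increments of $U,\Lambda$ from $x$ to $x+\gamma(x,e)$. Then $\hat y=w$, $\hat z=\sigma^\top D_x\phi$, and $\hat\jmath$ is the increment of $w$.

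Since $\theta$ is locally bounded away from zero, Lemma 3.3(ii) shows that $w$ satisfies the constraint at a positive level on each bounded set. For $t<T$, the chain rule gives
$$-\partial_t\phi-\mathcal L\phi=(1-\theta)(-\partial_t\psi-\mathcal L\psi)-\theta\mathcal L\Lambda+Am\varphi(S)+\tfrac m2|\varphi''(S)||z'-z|^2.$$
We have $\theta\rho\Lambda\le2\rho m\varphi(S)$. By (H3), Lemma 3.3(i) and the choice of $A$, the right-hand side is at least $f(x,\hat y,\hat z)$. Lemma 3.1 yields $V\le w$, and we let $m_0\to0$. ∎

## 4. Convergence of the penalized BSDEs in $L^2$

### 4.1. Convergence under comparison

We fix the level, absorb it into $c$, and write $v,v_n$ for $v^\delta,v_n^\delta$.

**Theorem 4.1.** *Assume (H2′).*

(i) *$J^n\to J$ in $\mathbf L^2(\tilde\mu)$.*

(ii) *Suppose that comparison holds among functions of linear growth, or that $g,v$ are bounded and comparison holds among bounded functions. Then $Z^n\to Z$ in $\mathbf L^2(W)$.*

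In particular, under the hypotheses of Theorem 3.1(iii), or of Theorem 3.2 with (H2′), the convergence in [9, Theorem 3.1] holds with $p=2$.

*Proof.* (i) Remark 2.3, applied to $Y^0\le Y^n\le Y$, gives
$$|J^n|\le|J|+|J^0|+Y_--Y^0_-.$$
Since $J^n\to J$ in measure, dominated convergence applies.

(ii) By comparison, $v$ is continuous on $[0,T]\times\mathbb R^d$. Before $T$, the process $Y$ thus jumps only at atoms of $\mu$, so $K$ is continuous there. In view of (2.4), it suffices to prove
$$\lim_{r\to0}\limsup_n\mathbf E\int_{T-r}^T|Z^n_s|^2ds=0.\tag{4.1}$$

*Step 1: the terminal layer.* The functions $u_n(s,x)=v_n(T-s/n,x)$ have linear growth uniformly in $n$. By Theorem 2.1(ii) and Fatou's lemma, their half-relaxed limits $\overline u$ and $\underline u$ are a subsolution and a supersolution of
$$\partial_su=\mathcal B[u]:=\int_Eh^-(\mathcal H^eu-u,e)\lambda(de),\qquad s>0.\tag{4.2}$$
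The test functions $\pm(ks+|x-x_0|^2/\varepsilon)$, with $\varepsilon$ small and then $k$ large, give $\overline u(0,\cdot)\le g\le\underline u(0,\cdot)$.

Fix $\bar s>0$ and let
$$w=\underline u+\varepsilon e^{As}(1+|x|^2)+\frac\varepsilon{\bar s-s},\qquad 0\le s<\bar s.$$
For $A$ large, (A2) and the Lipschitz conditions give $\partial_sw\ge\mathcal B[w]+\varepsilon/\bar s^2$. Suppose that $\overline u-w$ has a positive maximum $M$. It is attained at some $s>0$, and $w+M$ satisfies the same inequality as $w$.

Double the variables as in Lemma 3.1. The difference of the time derivatives tends to zero. The argument of $h^-$ for $\overline u$, minus that for $w+M$, is uniformly bounded above and has nonpositive upper limit for each $e$. Since $h^-$ is nondecreasing and Lipschitz, Fatou's lemma gives $\varepsilon/\bar s^2\le0$, which is absurd.

Hence $\overline u=\underline u=:u$, and $u_n\to u$ locally uniformly on $[0,\infty)\times\mathbb R^d$.

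*Step 2: the limit $s\to\infty$.* By (4.2), $u(s,\cdot)$ increases to an lsc function $u(\infty,\cdot)$, and $g\le u(\infty,\cdot)\le v(T,\cdot)$. Stability, applied to the translates $u(\cdot+k,\cdot)$, gives $\mathcal B[u(\infty,\cdot)]\le0$ for every test function touching from below. The integrand is nonnegative and lsc in $e$, and $\lambda$ has full support, so the integrand vanishes identically.

The function equal to $v$ for $t<T$ and to $u(\infty,\cdot)$ at $T$ is therefore a supersolution of (1.1). Comparison yields $u(\infty,\cdot)=v(T,\cdot)$.

*Step 3: oscillation in space.* We claim that
$$v_{n_k}(t_k,x_k)\to u(s,x)\quad\text{if }n_k\to\infty,\ (t_k,x_k)\to(T,x),\ n_k(T-t_k)\to s\in[0,\infty].\tag{4.3}$$
For finite $s$ this is Step 1. For $s=\infty$, the upper bound follows from $v_n\le v$ and Step 2. For the lower bound, take expectations in the penalized equation, discard $K^n$, and use the bounds of Theorem 2.1(i). For fixed $\bar s$ and large $k$,
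$$v_{n_k}(t_k,x_k)\ge\mathbf E\,u_{n_k}\big(\bar s,X^{t_k,x_k}_{T-\bar s/n_k}\big)-C\sqrt{T-t_k}.$$
The right-hand side tends to $u(\bar s,x)$. Letting $\bar s\to\infty$ proves (4.3).

Define
$$O_{n,r}=\sup_{T-r\le t\le T}|v_n(t,X_t)-v_n(t,X_{T-r})|.$$
The limit in (4.3) does not depend on how $x_k$ approaches $x$, and $X$ is a.s. continuous at $T$. Thus $\limsup_nO_{n,r}\to0$ a.s. as $r\to0$. Since $O_{n,r}\le C(1+\sup|X|)$, we get
$$\lim_{r\to0}\limsup_n\|O_{n,r}\|_2=0.\tag{4.4}$$

*Step 4: the energy estimate.* On $[T-r,T]$, let $N_t=Y^n_t-\mathbf E[Y^n_t\mid\mathcal F_{T-r}]$. As $v_n(t,X_{T-r})$ is $\mathcal F_{T-r}$-measurable, we have $\|\sup|N|\|_2\le2\|O_{n,r}\|_2$.

We can write $N=M+Q$, where $M$ is the martingale part of $Y^n$ started at $T-r$. The process $Q$ is absolutely continuous, and its total variation is bounded in $L^2$ uniformly in $n$ and $r$. Itô's formula gives
$$\mathbf E\int_{T-r}^T|Z_s^n|^2ds\le\mathbf EM_T^2=\mathbf EN_T^2-2\mathbf E\int_{T-r}^TN\,dQ\le4\|O_{n,r}\|_2^2+C\|O_{n,r}\|_2.$$
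Together with (4.4), this proves (4.1). ∎

### 4.2. Failure at the critical level

**Theorem 4.2.** *There are $C^\infty$ coefficients, with $f=g=0$, $h(u,e)=-u$ and $c$ affine in $y$, such that $\delta^*=0$, (H2′) holds at level $0$, and at this level*
$$\limsup_n\mathbf E\int_0^T|Z^n_t-Z_t|^2dt=1=\mathbf E\sum_{t\le T}|\Delta K_t|^2.$$
*Thus $L^2$ convergence can fail, and (2.4) can be an equality.*

*Proof.* Take $T=1$, $d=2$, $\gamma=0$ and $\lambda(E)=1$. Choose constant $b,\sigma$ so that, starting from the origin, $X_t=(t,B_t)$ with $B=W^2$. Let $c(x,y)=a(x)(1-y)$, where $a\ge0$ is constructed below.

The process $\mathbf 1_{\{t<1\}}$, with $Z=J=0$ and $K_t=\mathbf 1_{\{t=1\}}$, is a solution at level $0$. The function $a$ will vanish on an open set, so no supersolution exists at a positive level. The penalized solution is given by $J^n=0$ and $Y^n=1-D^n$, where
$$D^n_t=\mathbf E\Big[\exp\Big(-n\int_t^1a(X_s)ds\Big)\Big|\mathcal F_t\Big].$$
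Since $dD^n=na(X)D^ndt-\langle Z^n,dW\rangle$, we have
$$\mathbf E\int_t^1naD^nds=1-\mathbf ED^n_t,\qquad\mathbf E\int_0^1|Z^n|^2ds=1-(D_0^n)^2-2\mathbf E\int_0^1na(D^n)^2ds.\tag{4.5}$$

*Construction of $a$.* Let $t_k=1-2^{-k}$ for $k\ge1$. Choose $l_k>0$ so small that Brownian motion, from any position at time $t_k$, meets $l_k\mathbb Z$ during $(t_k,t_{k+1})$ with probability at least $1-1/k$. Next choose $r_k>0$ and $s_k\in(t_k,t_{k+1})$ so that $B$ meets $I_k=l_k\mathbb Z+(-r_k,r_k)$ during $[s_k,t_{k+1}]$ with probability at most $1/k$. This is possible because $B_{t_{k+1}}\notin l_k\mathbb Z$ almost surely.

Let $a_k:\mathbb R^2\to[0,1]$ be smooth, periodic in the second variable, and positive exactly on $(t_k,t_{k+1})\times I_k$. The functions
$$p_{k,N}(t,x)=\mathbf E\exp\Big(-N\int_t^1a_k(s,x+B_s-B_t)ds\Big)$$
are continuous, periodic in $x$, and nonincreasing in $N$. Their limit is zero on $[t_k,s_k]\times\overline{I_k}$, and at most $1/k$ on $[0,t_k]\times\mathbb R$. By Dini's theorem, there is $N_k$ such that $p_{k,N_k}\le2/k$ on both sets.

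Set $a=\sum_k\varepsilon_ka_k$. We choose $\varepsilon_1,n_1,\varepsilon_2,n_2,\dots$ successively, with $\varepsilon_k>0$ and integers $n_k\uparrow\infty$, so that the series converges in $C_b^\infty$ and
$$n_k\varepsilon_k\ge N_k,\qquad n_k\sum_{j>k}\varepsilon_j\le1/k.$$

*Estimates.* Let $n=n_k$. Since $D^n_t\le p_{k,N_k}(t,B_t)$, we have $D^n_t\le2/k$ if $t\le t_k$, and also if $t\le s_k$ and $a(X_t)>0$. In particular, the minimal solution is $Y=\mathbf 1_{\{t<1\}}$, with $Z=0$ and $\Delta K_1=1$. Moreover,
$$1-\mathbf ED^n_{s_k}\le\frac1k+n_k\sum_{j>k}\varepsilon_j\le\frac2k.$$
Split the last integral in (4.5) at $s_k$. By the first identity in (4.5), each part has expectation at most $2/k$. Therefore
$$1-\frac4{k^2}-\frac8k\le\mathbf E\int_0^1|Z^{n_k}_t|^2dt.$$
The upper bound $1$ holds for all $n$ by (4.5). ∎

**Remark 4.1.** Replacing $c$ by $a(x)(1-y)-(y-2)^+$ leaves the penalized solutions unchanged and makes $\delta^*=\infty$. Without pseudoconvexity, $L^2$ convergence can therefore fail below the critical level too.

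## 5. Some sufficient and some necessary conditions

### 5.1. The pseudoconvexity condition

A $C^1$ function $c_0$ is *pseudoconvex* [12] if $c_0(z')<c_0(z)$ implies $\langle Dc_0(z),z'-z\rangle<0$. We call it *coercive* if it tends to $+\infty$ at infinity.

**Proposition 5.1.** *The cost is uniformly pseudoconvex on $\mathbb R^d$ in each of the following cases.*

(i) *$c=\Phi(\hat c(x,y,z,e))+c_1(x,e)$, where $\hat c$ is convex in $(y,z)$ and $\Phi$ is increasing and bi-Lipschitz.*

(ii) *$h(u,e)=-u$ and $c=c_0(z)+c_1(x,e)$, where $c_1$ is bounded and $c_0\in C^1$ is coercive and pseudoconvex.*

*Proof.* (i) Let $L\ge1$ be a Lipschitz constant for $\Phi$ and $\Phi^{-1}$, and put $\Delta=c(\xi')-c(\xi)$. The left-hand side of (2.5) is at most
$$\theta\max(L^2\Delta,L^{-2}\Delta)\le\theta\big(L^2(\Delta+\varepsilon)^+-L^{-2}\varepsilon\big).$$
Take $\eta=L^{-2}(\varepsilon\wedge1)$.

(ii) The relevant $z,z'$ lie in a compact set. On the pairs with $c_0(z')\le c_0(z)-\varepsilon/2$, the quantity $\langle Dc_0(z),z'-z\rangle$ has a negative maximum. Uniform continuity of $Dc_0$ then gives (2.5) for small $\eta$. On the other pairs, the left-hand side of (2.5) is at most $C\theta$, and the right-hand side is at least $\theta(\varepsilon/(2\eta)-\eta)$. ∎

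**Proposition 5.2.** *Let $h(u,e)=-u$, and let $c_0\in C^2(\mathbb R^d)$ be Lipschitz and coercive. The following are equivalent.*

(i) *$c_0$ is pseudoconvex.*

(ii) *Comparison holds among bounded functions at every $\delta<\delta^*$, for all data as in Section 3.3 whose cost has the form $c_0(z+z_0)+c_1(x,e)$, with $z_0\in\mathbb R^d$ and $c_1$ bounded.*

*Proof.* Theorem 3.1 and Proposition 5.1 show that (i) implies (ii).

If (i) fails, there are $z_0,z_1$ with $c_0(z_1)<c_0(z_0)$ and $\langle Dc_0(z_0),z_1-z_0\rangle\ge0$. If this product is positive, replace $z_0$ by a maximizer of $c_0$ on the segment. Then $\psi(p)=c_0(z_0+p(z_1-z_0))-c_0(z_0)$ satisfies
$$\psi(0)=\psi'(0)=0,\qquad\psi(1)<0.$$
Take $b,f,g$ equal to zero, $\sigma^\top q=q_1(z_1-z_0)$, and $\gamma(x,e)=(-x_1/(1\vee|x_1|),0,\dots,0)$. Let $c_1=-c_0(z_0)-\chi(x_1)$. For functions of $x_1$,
$$G^e[w]=w(x_1+\gamma_1)-w(x_1)+\psi(w'(x_1))-\chi(x_1).$$

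For $w=\sin x_1$, the sum of the first three terms is bounded and equals $\psi(1)$ at zero. We can thus choose a bounded continuous $\chi\ge0$, vanishing on some $[-r,r]$ with $0<r<1$, such that $G^e[\sin]\le\psi(1)/2$. By Itô's formula, the function equal to $\sin x_1+1+C(T-t)$ for $t<T$, and to $0$ at $T$, verifies (H2′) at level $-\psi(1)/2$ when $C$ is large. Hence $\delta^*>0$.

At level $0$, the function $U=0$ is a supersolution. Let $V=\alpha(r^2-x_1^2)^+$. For $|x_1|<r$ and $\alpha>0$ small,
$$G^e[V]=\alpha x_1^2+\psi(-2\alpha x_1)\ge\alpha x_1^2-C\alpha^2x_1^2\ge0.$$
No test function touches $V$ from above at $|x_1|=r$, and $V=0$ for $|x_1|>r$. So $V$ is a subsolution, and comparison fails. ∎

### 5.2. The remaining conditions

The condition $\delta<\delta^*$ is easy to check. Suppose that $h(c(x,y_0,0,e)+\delta_0,e)\ge0$ for some $y_0,\delta_0$ and all $x,e$. Then $\delta^*\ge\delta_0$: take $\tilde v=Ce^{\ell(T-t)}$ for $t<T$, with $C$ large, and $\tilde v(T,\cdot)=g$. For $h=-u$, a fixed cost at the single point $(y_0,0)$ is therefore enough to give $\delta^*>0$.

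In the next four examples $b,\sigma,\gamma,f,g$ vanish, and $h=-u$ unless stated otherwise.

1. **The critical level.** For $c=0$ we have $\delta^*=0$, and every nonnegative constant is a solution at that level.
2. **Condition (A2).** For $c=y-1$, both $0$ and $1-\delta$ are solutions at every level $\delta<1$.
3. **Condition (A3).** If $c=0$ and $h$ vanishes on $[-1,0]$, every nonnegative constant solves (1.1) for every $\delta\in[-1,0]$.
4. **The exceptional set.** Given positive numbers $\delta_j$, let $-c_0$ be the generalized inverse of $\delta\mapsto\delta+\sum_{\delta_j<\delta}2^{-j}$. For $c=c_0(y)$ we have $\delta^*=\infty$, and there is an interval of constant solutions at each level $\delta_j$. For $c=c_0(y)+\sin x_1$, the solution $v^\delta=\min\{y\ge0:c_0(y)+\sin x_1+\delta\le0\}$ is discontinuous whenever $|\delta-\delta_1|<1$. So in Theorem 3.1(ii) the exceptional set can be dense in an interval, and the conclusion cannot be strengthened to comparison.

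Convexity of $c$ for large $|x|$ cannot be omitted from Theorem 3.2. Take $d=1$, $b=f=g=0$, $\sigma=\gamma=1$, $h=-u$ and
$$c(x,z)=-\tfrac12z-\tfrac32(z-1)^+-3x^-.$$
This cost is uniformly pseudoconvex by Proposition 5.1(i). The function $\Lambda=(x+2)^2+1$ satisfies (H3), because
$$G^e[\Lambda]=x+3-\tfrac32(2x+3)^+-3x^-<0.$$
Yet $0$ is a supersolution, and $V=(1-e^{-x})^+$ is a subsolution, since $G^e[V]=e^{-x}(\frac12-e^{-1})>0$ for $x>0$.

We have not determined whether Theorem 3.2 remains true when neither (a) nor (b) holds.
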